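\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\begin{center}
{\Large\bf Finite-time future singularities in $f(T)$ gravity\\
and the limits that causality places on viscosity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when bulk viscosity removes the finite-time future singularities of $f(T)$ cosmology, for arbitrary $f$ and with the back-reaction of the fluid treated exactly. The equilibrium pressure is $p=\omega\rho$. For $\omega<-1$, a negative viscous pressure never postpones the singularity. For $\omega>-1$, any positive constant Eckart viscosity removes the Big Rip and the Big Freeze. These statements correct criteria obtained earlier on a fixed background. We then consider fluids with a relaxation time $\tau$ whose signals are not faster than light. Starting from equilibrium, such a fluid can delay the dilution from $\rho_0$ to $\rho$ by at most $2\tau_{\max}\ln(\rho_0/\rho)/(1+\omega)$, and the factor $2$ is optimal. It follows that causal viscosity cannot remove the singularities of types II, III and IV, and it can even turn a Big Freeze into a Big Rip. A scale-invariant causal fluid avoids the Big Rip if and only if its squared signal speed exceeds the ratio of total pressure to density in all states of negative viscous pressure and $\int_0\tau\,d\rho/\rho$ diverges. The outcome is then a Little Rip. In the full Israel--Stewart theory this requires the exact value $c_b^2=1/2$ of the squared viscous sound speed. The delay bound and the Big Rip criterion also hold in Bianchi I universes with arbitrarily large shear.
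\end{abstract}

PACS numbers: 04.50.Kd, 98.80.Jk, 47.75.+f

\section{Introduction}

The accelerated expansion of the universe \cite{sn} may be due to dark energy or to a modification of gravity. One such modification replaces the torsion scalar $T$ of teleparallel gravity by a function $f(T)$, and has been applied both to inflation and to the present epoch \cite{fT}. Like many dark energy models, it can end the expansion at a finite time, in one of the four types of singularity classified in \cite{NOT} (see \cite{review} for a review). Functions $f(T)$ that produce them were reconstructed in \cite{bamba,SH}. For perfect fluids the singularities of a general $f(T)$ are well understood, through the work of Hohmann, J\"arv and Ualikhanova \cite{HJU} and the phase portraits of Awad et al.\ \cite{awad}.

Setare and Houndjo \cite{SH} asked whether these singularities survive when the fluid is viscous. They took the Eckart law \cite{eckart} with a coefficient proportional to $(-T)^{n/2}$, solved the continuity equation on the inviscid background, and compared the growth of the density with that of $H^2$. They concluded that a constant viscosity removes none of the singularities, whereas suitable values of $n$ may remove the Big Rip and the Big Freeze. A related study in Gauss--Bonnet gravity is \cite{GS}. Particular Eckart fluids have been shown to give de Sitter \cite{seb} or Little Rip \cite{BENO} futures, and particular viscous $f(T)$ models are studied in \cite{BH,YLZ}.

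The Eckart theory is acausal, and is usually replaced by a relaxation equation of Israel--Stewart type \cite{IS,maartens}. Big Rip solutions of that equation are known in general relativity \cite{CCL}. Its causality condition far from equilibrium was found by Bemfica, Disconzi and Noronha \cite{BDN}; see \cite{cordeiro} for the recent general theory. Gavassino \cite{gav} constructed fluids that satisfy this condition in all states, and followed their stress along a prescribed Big Rip. We know of no earlier criterion for a causal fluid to remove a singularity once it acts back on the expansion.

In the present paper we obtain such criteria without specifying $f$. We first settle the Eckart problem of \cite{SH} exactly, and find that its conclusions must be revised (Result 1). Our main tool for causal fluids is an optimal bound on the time that viscosity can gain (Result 2). It shows that the singularities of types II, III and IV persist (Result 3). Together with a lower bound, it gives a necessary and sufficient condition for a scale-invariant fluid to remove the Big Rip (Result 4). We then apply this condition to the Israel--Stewart theories (Result 5).

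Sec.~2 contains the field equations. In Sec.~3 we recall the four singularities and write the inviscid models in exact form. The viscous fluids are analysed in Sec.~4, and we conclude in Sec.~5.

\section{Field equations of $f(T)$ cosmology}

We set $8\pi G=c=1$ and use the action $\frac12\int d^4x\,e\,f(T)+S_m$, where $e$ is the determinant of the tetrad. For the flat FRW tetrad ${\rm diag}(1,a,a,a)$ one has $T=-6H^2$, with $H=\dot a/a$. The fluid has density $\rho$ and total pressure $p+\Pi$, where $\Pi$ is the viscous pressure and
\[
p=\omega\rho,\qquad \gamma\equiv1+\omega\neq0 .
\]
The field equations are \cite{SH,HJU}
\begin{equation}\label{fe}
\rho=W(H)\equiv\tfrac12f-Tf_T,\qquad W'(H)\dot H=-3H(\gamma\rho+\Pi),
\end{equation}
with $W'=6H(f_T+2Tf_{TT})$. The use of the function $W$ follows \cite{HJU}.

A \emph{branch} is an interval of $H>0$ on which $f$ is smooth, $W>0$ and $W'\neq0$. On a branch $W$ has an inverse $\cH$, and (\ref{fe}) is equivalent to
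\begin{equation}\label{red}
H=\cH(\rho),\qquad \dot\rho=-3H(\gamma\rho+\Pi).
\end{equation}
Since $T=-6\cH(\rho)^2$, a transport coefficient that depends on $T$ can be regarded as a function of $\rho$.

\section{Finite-time future singularities without viscosity}

Let $\gamma>0$; the phantom case is dealt with at the start of Sec.~4. We measure the dilution of the fluid from its initial density $\rho_0$ by
\begin{equation}
x=\frac1\gamma\ln\frac{\rho_0}{\rho},
\end{equation}
and regard $\cH$ as a function of $x$. The branch ends at some $x_s\le\infty$, with density $\rho_s=\rho_0e^{-\gamma x_s}$. For $\Pi=0$ we have $\dot x=3H$ and $\dot H=3\cH\cH_x$. The time needed to reach $x$ is then
\begin{equation}
t_{\rm inv}(x)=\int_0^x\frac{dx'}{3\cH(x')} .
\end{equation}
We suppose throughout that $t_{\rm inv}(x_s)<\infty$. The four types of \cite{NOT} correspond to the following behaviour as $x\to x_s$.

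$\bullet$ Type I (Big Rip): $x_s=\infty$ and $\cH\to\infty$.

$\bullet$ Type II (sudden): $x_s<\infty$, $\cH\to H_s\in(0,\infty)$ and $|\cH_x|\to\infty$.

$\bullet$ Type III (Big Freeze): $x_s<\infty$ and $\cH\to\infty$.

$\bullet$ Type IV (called Big Brake in \cite{SH}): $x_s<\infty$, $\cH\to H_s\in(0,\infty)$ and $\cH_x$ is bounded, but some higher derivative is not.

The matter density thus tends to zero at a Big Rip, and to a positive value in the other three cases.

As examples we use the expansion laws of \cite{SH},
\begin{equation}\label{ans}
H=H_s+hu^{-\beta},\qquad u=t_s-t,\qquad h>0,
\end{equation}
with $H_s=0$ for $\beta>0$, and $H_s>0$ for negative non-integer $\beta$. The equation $d\ln\rho/du=3\gamma H$ gives $\rho(u)$, and the substitution $u=[(H-H_s)/h]^{-1/\beta}$ gives $W(H)$. The definition of $W$ is then solved by
\begin{equation}
f(-6H^2)=-2H\int\frac{W(H)}{H^2}\,dH+CH .
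\end{equation}
No expansion near $t_s$ is needed. Below, $A$ is a positive constant.

\subsection{The Big Rip models}

For $\beta=1$ and $\beta>1$ one finds, respectively,
\begin{align}
\rho&=Au^{3h\gamma}, & \cH&\propto\rho^{-1/(3h\gamma)},\label{m1}\\
\rho&=A\exp\Big(-\frac{3h\gamma\,u^{1-\beta}}{\beta-1}\Big), & \cH&\propto[\ln(A/\rho)]^{\beta/(\beta-1)} .\label{m2}
\end{align}

\subsection{The Big Freeze, sudden and type IV models}

For $\beta<1$,
\begin{equation}\label{m3}
\rho=\rho_s\exp\Big[3\gamma\Big(H_su+\frac{hu^{1-\beta}}{1-\beta}\Big)\Big].
\end{equation}
For $0<\beta<1$ this gives $\cH\propto(x_s-x)^{-\beta/(1-\beta)}$, a Big Freeze. For $\beta<0$ the leading term of $\cH-H_s$ is proportional to $(x_s-x)^{|\beta|}$. This is type II for $-1<\beta<0$ and type IV for $\beta<-1$.

\section{Avoidance and persistence of the singularities in a viscous fluid}

We now keep $f$ fixed and let the viscous pressure determine a new solution. A solution \emph{avoids} the singularity if it does not reach the corresponding end of the branch in finite time.

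Consider first phantom matter, $\gamma<0$, for which the inviscid density grows towards the singularity. If $\Pi\le0$, Eq.~(\ref{red}) gives $\dot\rho\ge3|\gamma|\rho\,\cH(\rho)$. Each density is therefore reached no later than without viscosity, and the solution cannot stay on the branch longer than the inviscid one. This applies to the Eckart law with $\zeta\ge0$. It also applies to the relaxation law (\ref{rel}) below with $\zeta\ge0$ and $\Pi(t_0)\le0$, because $\Pi\exp\int dt/\tau$ is then non-increasing.

From now on $\gamma>0$. We introduce
\begin{equation}\label{mu}
\mu=\frac{\rho+p+\Pi}{\gamma\rho},\qquad\mbox{so that}\qquad \dot x=3H\mu .
\end{equation}
Equilibrium corresponds to $\mu=1$. While $\mu>0$, the scale factor is given by
\begin{equation}\label{sf}
3\ln\frac a{a_0}=\int\frac{dx}\mu .
\end{equation}

\subsection{The Eckart viscosity}

Let $\Pi=-3\zeta H$, with $\zeta(\rho)\geq0$ smooth on the branch. Then (\ref{mu}) is a single autonomous equation,
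\begin{equation}
\dot x=3\cH\mu(x),\qquad \mu(x)=1-\frac{3\zeta\cH}{\gamma\rho}.
\end{equation}
A solution cannot cross a zero of $\mu$. If it starts with $\mu>0$ and a zero lies ahead, it converges to the first such zero, which is a de Sitter state. Hence some solution reaches the singularity if and only if
\begin{equation}\label{eck}
\mu>0\ \mbox{ near }x_s\qquad\mbox{and}\qquad\int^{x_s}\frac{dx}{\cH\mu}<\infty .
\end{equation}
The law of \cite{SH} is $\zeta=\xi(3H)^n$, with $\xi>0$ and $n\ge0$.

$\bullet$ For types I and III, $\cH\to\infty$ while $\rho$ is bounded. Thus $\mu\to-\infty$ whenever $\zeta$ is bounded below by a positive constant, and (\ref{eck}) fails. In the models (\ref{m1})--(\ref{m3}) with $\beta>0$, $W$ is decreasing. The function $\mu=1-\xi(3H)^{n+1}/(\gamma W)$ then falls monotonically from $1$ to $-\infty$ as $H$ runs over $(0,\infty)$, and its unique zero attracts every solution.

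$\bullet$ For types II and IV, $\mu\to1-\xi(3H_s)^{n+1}/(\gamma\rho_s)$. Condition (\ref{eck}) holds if this limit is positive and fails if it is negative. If the limit is zero in the model (\ref{m3}), then $H>H_s$ gives $\mu<1-\rho_s/\rho\le\gamma(x_s-x)$, and (\ref{eck}) fails again.

\medskip\noindent{\bf Result 1.} {\it For $\omega<-1$, a viscous pressure $\Pi\le0$ never postpones a singularity. For $\omega>-1$, an Eckart viscosity removes the singularity for all initial data if and only if (\ref{eck}) fails. In particular, $\zeta=\xi(3H)^n$ removes the Big Rip and the Big Freeze of any $f(T)$, for every $\xi>0$ and $n\ge0$. It removes the singularities of types II and IV of the models (\ref{m3}) if and only if $\xi(3H_s)^{n+1}\ge\gamma\rho_s$.}
\medskip

Thus the robustness against constant viscosity found in \cite{SH} fails for $\omega>-1$, and the avoidance at large $n$ found there fails for $\omega<-1$. The comparison of growth rates on a fixed background misses the zeros of $\mu$. We show next that a causal fluid cannot reach such a zero.

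\subsection{Causal viscosity and the delay bound}

Consider the relaxation law
\begin{equation}\label{rel}
\tau\dot\Pi+\Pi=-3\zeta H ,
\end{equation}
where, covariantly, $3H$ stands for the expansion of the fluid. We assume that $\tau(\rho)>0$ and $\zeta(\rho,\Pi)$ are smooth on the branch for $\mu>0$, and that the equilibrium viscosity $\zeta_0(\rho)=\zeta(\rho,0)$ is positive. The dependence of $\zeta$ on $\Pi$ is otherwise arbitrary. We take initial data with $0<\mu_0\le1$, which includes equilibrium.

Put $P=p+\Pi$ and $E=\rho+P$. In the local rest frame, the principal part of the equations for $P$ and the velocity $v^i$ is
\[
\partial_tP+(\omega E+\zeta/\tau)\,\partial_iv^i=0,\qquad E\,\partial_tv_i+\partial_iP=0 .
\]
Signals therefore travel at the speed $V$ given by \cite{BDN}
\begin{equation}\label{V}
V^2=\omega+\frac{\zeta}{\tau E}.
\end{equation}
We call a solution \emph{causal} if $0\le V^2\le1$ along it.

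Using (\ref{V}) to eliminate $\zeta$ from (\ref{rel}), and adding $\gamma\dot\rho$, we find
\begin{equation}\label{Edot}
\dot E=-3H(1+V^2)E-\frac\Pi\tau .
\end{equation}
Since $E=\gamma\rho\mu$, the complete system is
\begin{equation}\label{sys}
\dot x=3H\mu,\qquad \dot\mu=\frac{1-\mu}\tau-K\dot x,\qquad K\equiv1+V^2-\gamma\mu .
\end{equation}
Causality implies $K\le2$.

At $\mu=1$ we have $K=\zeta_0/(\tau\gamma\rho)>0$, so $\mu\le1$ is preserved. Moreover, $K\le2$ gives $\tau\dot\mu\ge1-(1+6H\tau)\mu$, and hence
\begin{equation}\label{low}
\mu(t)\ge\min\Big\{\mu_0,\ \frac1{1+6M(t)}\Big\},\qquad M(t)=\max_{[t_0,t]}H\tau .
\end{equation}
A similar barrier argument keeps the total pressure positive in \cite{gav}. By (\ref{low}), $x$ is strictly increasing, and a causal solution can be continued as long as $x$ remains in a compact subset of $[0,x_s)$.

We now write $1=\mu+(1-\mu)$ and use one equation of (\ref{sys}) for each term. This gives the exact identity
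\begin{equation}\label{id}
dt=\frac{dx}{3H}+\tau\,(d\mu+K\,dx).
\end{equation}
The bracket equals $(1-\mu)dt/\tau$ and is non-negative. We may therefore first replace $\tau$ by its maximum, and then $K$ by $2$. Integration yields the following bound.

\medskip\noindent{\bf Result 2.} {\it Between any two points of a causal solution,}
\begin{equation}\label{delay}
t_2-t_1\le t_{\rm inv}(x_2)-t_{\rm inv}(x_1)+\tau_{\max}\big[\,2(x_2-x_1)+\mu_2-\mu_1\big],
\end{equation}
{\it where $\tau_{\max}$ is the maximum of $\tau$ on $[x_1,x_2]$ and $\mu_2-\mu_1<1$. For equilibrium initial data, viscosity delays the arrival at the density $\rho$ by at most}
\begin{equation}\label{delay2}
\frac{2\tau_{\max}}{1+\omega}\,\ln\frac{\rho_0}{\rho}.
\end{equation}

In particular, a causal solution passes every $x<x_s$ in finite time. It cannot approach any of the de Sitter states of Sec.~4.1. The optimality of the factor $2$ is shown in Sec.~4.4.

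The bound extends to more general fluids. Let $\tau$ depend on $\Pi$, let $\mu_0$ be any positive number, and let $p\ge\omega\rho$ be any function of $\rho$ and of a conserved particle density. Equation (\ref{Edot}) still holds, with $V$ the signal speed of that fluid \cite{BDN}. It gives $\dot\mu\ge(1-\mu)/\tau-2\dot x$. With $m=\min(\mu,1)$, and $\tau_{\max}$ taken along the solution, we then have $1\le\dot x/(3H)+\tau_{\max}(\dot m+2\dot x)$ almost everywhere. Hence (\ref{delay}) holds with $m$ in place of $\mu$. In what follows we return to the assumptions stated after (\ref{rel}).

\subsection{The sudden, Big Freeze and type IV singularities}

Here $x_s<\infty$. Suppose first that the fluid is \emph{regular} at $\rho_s$, meaning that $\tau>0$ and $\zeta$ extend smoothly to that density. By (\ref{delay}), every causal solution reaches $x_s$ within the time
\begin{equation}\label{fin}
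t_{\rm inv}(x_s)+\tau_{\max}(2x_s+1).
\end{equation}
Let us see what kind of singularity it meets.

$\bullet$ For type II, $H\tau$ is bounded, so (\ref{low}) keeps $\mu$ away from zero. Then $a$ stays finite by (\ref{sf}), $H\to H_s$, and $|\dot H|=3H\mu|\cH_x|\to\infty$. The singularity is again sudden.

$\bullet$ For type IV, the same argument shows that $a$, $H$ and $\dot H$ are bounded. Suppose that all derivatives of $H(t)$ were bounded. By (\ref{sys}), all derivatives of $x(t)$ would be bounded, with $\dot x$ bounded away from zero. Then all derivatives of $\cH(x)=H(t(x))$ would be bounded, a contradiction. The singularity is again of type IV.

$\bullet$ For type III, $H$ diverges in finite time. If $\cH$ is increasing, (\ref{low}) gives $1/\mu\le{\rm const}\,(1+\cH)$. Thus $a$ stays finite if $\int^{x_s}\cH\,dx<\infty$. In the model (\ref{m3}) this is the case $\beta<1/2$.

$\bullet$ For type III with $y\cH\to\infty$, where $y=x_s-x$, the singularity can become stronger. In the model (\ref{m3}) this is the case $\beta>1/2$. Take a fluid that is causal and has $K\ge\delta>0$ for all $0<\mu\le1$; an example is a constant $V^2\in[0,1]$ with $V^2>\omega$. On the line $\mu=\delta y/2$,
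\[
\frac d{dt}\Big(\mu-\frac{\delta y}2\Big)=\frac{1-\mu}\tau-3\cH\mu\Big(K-\frac\delta2\Big)\le\frac1\tau-\frac34\delta^2y\cH ,
\]
which is negative for $y$ below some $y_0<2/\delta$. The open region $0<\mu<\delta y/2$, $y<y_0$ is therefore invariant. In it the integral (\ref{sf}) diverges. Both $a$ and $H$ diverge in finite time, which is a Big Rip at finite matter density.

A law such as $\zeta\propto(-T)^{n/2}$ need not be regular at $\rho_s$, and $\tau$ may be unbounded there. Even so, (\ref{sys}) gives $d\mu/dx\ge-2$, so that $\mu\ge\mu_0-2x_s$. If $x_s<\mu_0/2$, the singularity is reached within the time $t_{\rm inv}(x_s)/(\mu_0-2x_s)$.

\medskip\noindent{\bf Result 3.} {\it Let $f(T)$ have a singularity of type II, III or IV. If the fluid is regular at $\rho_s$, every causal solution reaches the singularity within the time (\ref{fin}), and types II and IV are unchanged. The Big Freeze of the model (\ref{m3}) remains a Big Freeze for $\beta<1/2$. For $\beta>1/2$ and a causal fluid with $K\ge\delta>0$, it becomes a Big Rip for an open set of data. If the fluid is not regular at $\rho_s$, the singularity is still reached by every causal solution with $\rho_0<\rho_se^{\gamma\mu_0/2}$, however large the viscosity.}

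\subsection{The Big Rip}

Now $x_s=\infty$. We assume that $|d\ln\tau/dx|\le L$ for some constant $L$, which is true of every power law in $\rho$. Define
\begin{equation}
I=\int_0^\infty\tau\,dx=\frac1\gamma\int_0^{\rho_0}\tau\,\frac{d\rho}\rho ,
\end{equation}
and let $t_*\le\infty$ be the remaining lifetime of a causal solution. By Result 2, $x\to\infty$ at the end of this lifetime. Hence $H\to\infty$, and also $a\to\infty$ by (\ref{sf}). The future is a Big Rip if $t_*<\infty$, and a Little Rip \cite{FLS} if $t_*=\infty$.

On each interval $[j,j+1]$ we have $\tau_{\max}\le e^L\int_j^{j+1}\tau\,dx$. Applying (\ref{delay}) on each of them and summing,
\begin{equation}\label{up}
t_*\le t_{\rm inv}(\infty)+3e^LI .
\end{equation}

For a lower bound, suppose that $K\ge\delta>0$ along the solution. Then (\ref{sys}) gives $dt/\tau\ge d\mu+\delta\,dx$. Across an interval of length $D=2/\delta$ in $x$, it follows that $\int dt/\tau\ge\delta D-1=1$. The crossing time is thus at least the minimum of $\tau$ on that interval, which is at least $D^{-1}e^{-LD}\int\tau\,dx$. Summing over consecutive intervals,
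\begin{equation}\label{down}
t_*\ge\frac\delta2\,e^{-2L/\delta}\,I .
\end{equation}

We call the fluid \emph{scale invariant} if $\zeta/(\tau\rho)$ depends only on $\Pi/\rho$. Then $V$ and $K$ depend only on $\mu$, and $\tau$ is a constant multiple of $\zeta_0/\rho$. Since $K(1)>0$, there are two cases.

$\bullet$ $K(\mu_*)=0$ for some $\mu_*\in(0,1)$. At this value $\dot\mu=(1-\mu_*)/\tau>0$. A solution starting from equilibrium therefore keeps $\mu\ge\mu_*$, and $t_*\le t_{\rm inv}(\infty)/\mu_*$ for any $\tau$.

$\bullet$ $K>0$ on $(0,1]$. Along a causal solution, $K\ge1-\gamma\mu\ge1/2$ when $\mu\le1/(2\gamma)$. For the remaining values of $\mu$, $K$ has a positive lower bound by compactness. Hence both (\ref{up}) and (\ref{down}) apply.

Finally, $K=V^2-(p+\Pi)/\rho$. We have obtained the following criterion.

\medskip\noindent{\bf Result 4.} {\it Let $f(T)$ have a Big Rip, and let $|d\ln\tau/d\ln\rho|$ be bounded. Every causal solution ends in a Big Rip or a Little Rip, and a Little Rip requires $I=\infty$. If $K$ has a positive lower bound along the solution, $I=\infty$ is also sufficient. For a scale-invariant fluid, a causal solution starting from equilibrium avoids the Big Rip if and only if}
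\begin{equation}\label{crit}
V^2>\frac{p+\Pi}\rho\quad\mbox{\it for all }\ -\gamma\rho<\Pi\le0,\qquad\mbox{\it and}\qquad\int_0^{\rho_0}\frac{\zeta_0(\rho)}{\rho^2}\,d\rho=\infty .
\end{equation}

For $\zeta_0\propto\rho^s$, the integral diverges exactly when $s\le1$. For $\zeta_0=\xi(3H)^n$ in the models (\ref{m1}) and (\ref{m2}), it diverges for every $n\ge0$.

We can also find the rate of the Little Rip. Suppose that (\ref{crit}) holds, that $V\to V_0$ as $\mu\to0$, and that $\tau\cH\to\infty$. From (\ref{sys}),
\[
\frac{d\mu}{dx}\le\frac1{3\tau\cH\mu}-\delta .
\]
For any $\epsilon>0$ and large $x$, the right side is below $-\delta/2$ wherever $\mu\ge\epsilon$. Therefore $\mu\to0$ and $K\to1+V_0^2$. Put $I(x)=\int_0^x\tau\,dx'$. Since $|\tau_x|\le L\tau$ and $\tau(x)\le\tau(0)+LI(x)$, an integration by parts gives
\[
\int_0^x\tau\,d\mu=[\tau\mu]_0^x-\int_0^x\mu\,\tau_x\,dx'=o\big(I(x)\big).
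\]
The first term of (\ref{id}) has a bounded integral, so
\begin{equation}\label{rate}
t=\big(1+V_0^2+o(1)\big)\int_0^x\tau\,dx' .
\end{equation}
For constant $\zeta_0$ this gives $\rho\propto1/t$ at late times. Then $H\propto t^{1/(3h\gamma)}$ in the model (\ref{m1}), and $H\propto(\ln t)^{\beta/(\beta-1)}$ in the model (\ref{m2}).

Now take $\tau$ constant, $\omega<1$ and $\zeta=\tau(1-\omega)E$. This fluid has $V=1$ and satisfies (\ref{crit}), and (\ref{rate}) gives $t\simeq2\tau x$. The factor $2$ in (\ref{delay2}) therefore cannot be lowered.

\subsection{The Israel--Stewart theories}

We make the usual choices \cite{maartens} $\zeta_0/\tau=c_b^2\gamma\rho$, with constant $c_b>0$, and $\Theta\propto\rho^{\omega/\gamma}$ for the temperature.

The truncated theory has $\zeta=\zeta_0$, so $V^2=\omega+c_b^2/\mu$. Causality requires $\mu\ge c_b^2/(1-\omega)$. A causal solution thus reaches the singularity within the time $(1-\omega)\,t_{\rm inv}(x_s)/c_b^2$.

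The full theory is
\begin{equation}
\tau\dot\Pi+\Pi=-3\zeta_0H-\frac{\tau\Pi}2\Big(3H+\frac{\dot\tau}\tau-\frac{\dot\zeta_0}{\zeta_0}-\frac{\dot\Theta}\Theta\Big).
\end{equation}
The last three terms in the bracket add up to $-(1+\omega/\gamma)\dot\rho/\rho=3H(\gamma+\omega)\mu$. The equation therefore has the form (\ref{rel}), with $\zeta=\zeta_0+\frac12\tau\Pi[1+(\gamma+\omega)\mu]$. Substituting this and $\Pi=\gamma\rho(\mu-1)$ into (\ref{V}) and (\ref{sys}), we obtain
\begin{equation}
K=\frac{2c_b^2-(1-\mu)^2}{2\mu}.
\end{equation}

$\bullet$ For $c_b^2<1/2$, $K\le0$ when $\mu\le\mu_*=1-\sqrt2\,c_b$, so $\dot\mu>0$ there. Hence $\mu\ge\min(\mu_0,\mu_*)$, and the singularity is reached in finite time.

$\bullet$ For $c_b^2>1/2$, the condition $K\le2$ forces $\mu\ge(2c_b^2-1)/4$. Within the time $4t_{\rm inv}(x_s)/(2c_b^2-1)$, the solution either reaches the singularity or becomes acausal. (A lower bound on $c_b$ is also needed for viscous acceleration in general relativity \cite{PFZ}.)

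$\bullet$ For $c_b^2=1/2$, we have $K=1-\mu/2\ge1/2$ and $V^2=(\omega+\frac12)\mu$. All states with $0<\mu\le1$ are causal if and only if $|\omega|\le1/2$, and Result 4 applies to them.

\medskip\noindent{\bf Result 5.} {\it No causal solution of the truncated theory, or of the full theory with $c_b^2\neq1/2$, avoids any of the four singularities, whatever the function $\tau(\rho)$. For the full theory with $c_b^2=1/2$ and $|\omega|\le1/2$, all solutions with $0<\mu_0\le1$ are causal. If $|d\ln\tau/d\ln\rho|$ is bounded, they replace the Big Rip by a Little Rip if and only if $\int_0\zeta_0\,d\rho/\rho^2=\infty$.}
\medskip

The last case includes dust and radiation with a constant $\zeta_0$. It obeys the second law, since the entropy production of the full theory is $\Pi^2/(\zeta_0\Theta)\ge0$.

\subsection{Anisotropic expansion}

Take the Bianchi I tetrad ${\rm diag}(N,ae^{b_1},ae^{b_2},ae^{b_3})$ with $\sum_ib_i=0$ (see, e.g., \cite{PBL}), and a fluid with bulk viscosity only. The gravitational Lagrangian is $\frac12Na^3f(T)$, with $T=(-6\dot a^2/a^2+\sum_i\dot b_i^2)/N^2$. We vary $N$ and $b_i$ and then set $N=1$. This gives $\rho=\frac12f-Tf_T$ as before, and $a^3f_T\dot b_i={\rm const}$. On a branch with $f_T\neq0$ we thus have $T=-6\cH(\rho)^2$ and
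\begin{equation}
H^2=\cH(\rho)^2+\frac{\Sigma^2}{a^6f_T^2}\ \ge\ \cH(\rho)^2 ,
\end{equation}
where $\Sigma$ is an arbitrary constant that measures the shear.

The system (\ref{sys}) is unchanged. Because $a$ increases, $H$ is bounded on compact subsets of $[0,x_s)$, so the continuation argument after (\ref{low}) still applies. The upper bounds on the time used only $H\ge\cH$. The lower bound (\ref{down}) and the barriers $\mu=\mu_*$ do not involve $H$ at all. Hence Results 2, 4 and 5 and the arrival times of Sec.~4.3 hold for every $\Sigma$. We do not claim that the types in Result 3 are preserved when $\Sigma\neq0$.

\section{Conclusion}

We have analysed the effect of bulk viscosity on the future singularities of $f(T)$ cosmology with the full back-reaction. For phantom matter, a negative viscous pressure cannot postpone the end. For ordinary matter, the Eckart theory removes the Big Rip and the Big Freeze with an arbitrarily small constant viscosity. It does so by holding the density at a value where $\rho+p+\Pi=0$, and a causal relaxing fluid cannot approach such a state.

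For a causal fluid, each $e$-fold of dilution costs at most about two relaxation times more than without viscosity, up to the factor $1/(1+\omega)$. The singularities of types II, III and IV lie a finite number of $e$-folds away, and they persist. The Big Rip lies infinitely many $e$-folds away. It can be postponed for ever, under the conditions (\ref{crit}), but only into a Little Rip. In the full Israel--Stewart theory this happens only at $c_b^2=1/2$. Since gravity entered only through $H=\cH(\rho)$, the same results hold for any flat cosmology whose Friedmann equation has this form and whose matter is conserved.

The analysis concerns homogeneous universes with one fluid. Causality refers to the signals of that fluid, and we have not addressed the perturbations of the $f(T)$ field. The Little Rip solutions (\ref{rate}) have $\Pi/(\rho+p)\to-1$, so they use the relaxation law far from equilibrium. Some large departure from equilibrium is unavoidable, since $\mu\ge\mu_1>0$ would limit the lifetime to $t_{\rm inv}(x_s)/\mu_1$.

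\end{document}
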